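\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\newtheorem*{exam}{Example}

\begin{document}

\title[Orthogonal roots and dimension formulas]{Orthogonal roots and the dimension formulas of the exceptional series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Manivel obtained a four-parameter dimension formula for the
exceptional series from the triality model of the magic square. We prove it
directly from the root system. After projecting the roots onto a subsystem of
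type $D_4$, we find the size of the fibers from the height of the highest root,
and the heights inside a fiber by counting signs. No model of the Lie algebra
and no weight diagram is needed. The formulas for the subexceptional and Severi
series follow by restriction.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of \cite{lm}. Deligne
\cite{del} and Cohen and de Man \cite{cdm} had found that, along the
exceptional series, the dimensions of the components of the first four tensor
powers of the adjoint representation are rational functions of one parameter,
and that these functions split into linear factors. Landsberg and Manivel
explained many of these factorizations by a single formula, valid on a
four-dimensional cone of highest weights and stated below as
Theorem~\ref{main}. It remains a basic input in the subject, for instance in
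Westbury's recent work on the fifth tensor power \cite{wes}. On the ray spanned
by the highest root it takes the following form.

\begin{prop}[\cite{lm}]\label{cartan}
Attach the numbers $a=-\frac43,-1,-\frac23,0,1,2,4,8$ to the Lie algebras
$\fsl_2,\fsl_3,\fg_2,\fso_8,\ff_4,\fe_6,\fe_7,\fe_8$. For each of them, the
$k$-th Cartan power of the adjoint representation has dimension
$$\dim \fg^{(k)} = \frac{3a+2k+5}{3a+5}\,
\frac{\binom{k+2a+3}{k}\binom{k+\frac{5a}{2}+3}{k}\binom{k+3a+4}{k}}
{\binom{k+\frac{a}{2}+1}{k}\binom{k+a+1}{k}}.$$
\end{prop}

Such formulas hold because the heights of the roots fall into intervals whose
endpoints are linear in $a$, so that Weyl's product telescopes. The whole
difficulty is to produce the intervals. In \cite{lm} this is done by building
$\fg$ from two composition algebras and their triality algebras, verifying the
Jacobi identity, identifying the result, and inspecting the weight diagram of
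each composition algebra. Gindikin and Goodman \cite{gg} later found the same
factors in a dimension formula for the spherical representations of an
arbitrary symmetric space. They use a principal $\fsl_2$ in a Levi subalgebra
and a case by case study of Satake diagrams. The formulas of \cite{lm2} for all
simple Lie algebras cover a two-dimensional face of the cone, and also rest on
a case by case determination of heights.

We keep the plan, common to these papers, of grouping the roots according to
their projection onto a subspace. For us this subspace is spanned by a
subsystem of type $D_4$; that the roots of $E_6$, $E_7$, $E_8$ then project
onto those of $F_4$, with multiplicities $2$, $4$, $8$, is classical. The
simplification is in the computation of the heights. The roots over a unit
vector $\beta$ are forced to be of the form
$\beta\pm\mu_0,\dots,\beta\pm\mu_{n-1}$ with the $\mu_j$ orthonormal, and their
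heights can then be read from the definition of $\rho$ (Lemma~\ref{heights}).
This is an elementary counterpart of an observation of \cite[\S5]{lm2}, where an
interval with a doubled midpoint is related to the vector representation of an
orthogonal Lie algebra.

The proof consists of the three lemmas of Section~2 and one telescoping
product. Besides Weyl's dimension formula and the first properties of root
systems, it uses only the facts (A) and (B) below.

\section{Projecting the roots onto $D_4$}

Let $\fg$ be one of the complex Lie algebras $\fso_8,\ff_4,\fe_6,\fe_7,\fe_8$,
so that $a=0,1,2,4,8$. Let $\Phi$ be its root system, with long roots of
squared length $2$, and let $W$ be the Weyl group. In type $E$, two
non-proportional roots have scalar product $0$ or $\pm1$, and their difference
is a root when this product is $1$. Two more facts are visible on the extended
Dynkin diagrams of $E_6,E_7,E_8$ \cite[Planches V--VII]{bou}:
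\begin{itemize}
\item[(A)] the roots orthogonal to the highest root form an irreducible system
(of type $A_5$, $D_6$, $E_7$);
\item[(B)] the highest root has height $3a+5$ (that is, $11$, $17$, $29$).
\end{itemize}

Fix any subsystem $\Delta\subset\Phi$ of type $D_4$ made of long roots. For
$\fso_8$ and $\ff_4$ it is the set of all long roots; in type $E$ one may take
the subsystem generated by the branch node and its three neighbors. Write
$\Delta=\{\pm\e_i\pm\e_j : i<j\}$, where $\e_1,\dots,\e_4$ is an orthonormal
basis of the span $U$ of $\Delta$. Append a basis of $U^\perp$ and order all
vectors lexicographically. This fixes the positive roots $\Phi_+$ and
$\Delta_+$.

Let $S$ be the set of the $24$ unit vectors $\pm\e_i$ and
$\frac12(\pm\e_1\pm\e_2\pm\e_3\pm\e_4)$, and let
$$\Sigma=\{\e_1,\e_2,\e_3,\e_4\}\cup
\{\tfrac12(\e_1\pm\e_2\pm\e_3\pm\e_4)\}$$
be its positive half. The half-sums of $\Delta_+$ and of $\Sigma$ are
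$$\rho_\Delta=(3,2,1,0),\qquad \gamma=\tfrac12(5,1,1,1).$$
Put $\Phi_0=\Phi\cap U^\perp$, and let $\rho$ and $\rho_0$ be the half-sums of
the positive roots of $\Phi$ and $\Phi_0$. Finally, for $\beta\in S$, put
$$M_\beta=\{\mu\in U^\perp : \beta+\mu\in\Phi\}.$$
For $\fso_8$ this set is empty. For $\ff_4$ we have $\Phi=\Delta\cup S$, so
$M_\beta=\{0\}$.

\begin{lemm}\label{roots}
The roots of $\fg$ are
\begin{itemize}
\item the elements of $\Delta$,
\item the elements of $\Phi_0$,
\item the sums $\beta+\mu$, with $\beta\in S$ and $\mu\in M_\beta$.
\end{itemize}
Moreover $M_\beta=-M_\beta$.
\end{lemm}

\begin{proof}
Let $y$ be the orthogonal projection of a root onto $U$. The elements of
$\Delta$ are their own coroots, so $y_i\pm y_j\in\ZZ$ for $i\neq j$. Hence the
$y_i$ all lie in $\ZZ$ or all lie in $\frac12+\ZZ$. Since $(y,y)\le2$, either
$y=0$, or $y\in S$, or $y\in\Delta$. In the last case $(y,y)=2$, so the root is
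$y$ itself.

The product of the reflections in the four roots $\e_1\pm\e_2$, $\e_3\pm\e_4$
is $-1$ on $U$ and $1$ on $U^\perp$. It maps $-(\beta+\mu)$ to $\beta-\mu$,
which gives the last claim.
\end{proof}

\begin{lemm}\label{size}
Each $M_\beta$ has $a$ elements, and $\rho=\rho_\Delta+a\gamma+\rho_0$.
\end{lemm}

\begin{proof}
This is clear for $\fso_8$ and $\ff_4$, so let $\Phi$ be of type $E$. Every
$\beta\in S$ is half the sum of two orthogonal roots of $\Delta$, and has
scalar product $1$ with exactly six roots of $\Delta$. (Up to signed
permutations, it suffices to look at $\e_1$ and $\frac12(1,1,1,1)$.) By
Lemma~\ref{roots}, it follows that
$$\#\{\alpha\in\Phi : (\alpha,\beta)=1\}=6+\#M_\beta .$$
Now $W$ is transitive on the roots, and by (A) the stabilizer of a root is
transitive on the roots orthogonal to it. So the vectors of $S$ are conjugate
under $W$, and the sets $M_\beta$ all have the same cardinality $m$.

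The root $\beta+\mu$ is positive exactly when $\beta\in\Sigma$, and the
elements of $M_\beta$ add up to zero. Therefore
$\rho=\rho_\Delta+m\gamma+\rho_0$. By Lemma~\ref{roots} the largest root in our
ordering is $\e_1+\e_2$. It is thus the highest root, and its height is
$(\rho,\e_1+\e_2)=5+3m$. By (B), $m=a$.
\end{proof}

\begin{lemm}\label{heights}
Let $\Phi$ be of type $E$, write $a=2n$, and let $\mu_0<\dots<\mu_{n-1}$ be the
positive elements of $M_\beta$. Then $(\rho_0,\mu_j)=j$.
\end{lemm}

\begin{proof}
The elements of $M_\beta$ are unit vectors. Fix one of them, $\mu$. We claim
that
$$\{\delta\in\Phi_0 : (\delta,\mu)=1\}
=\{\mu-\nu : \nu\in M_\beta,\ \nu\ne\pm\mu\}.$$
If $\nu\neq\pm\mu$, the integer $(\beta+\mu,\beta+\nu)=1+(\mu,\nu)$ lies
strictly between $0$ and $2$. So it equals $1$, the difference $\mu-\nu$ is a
root, and $(\mu-\nu,\mu)=1$. Conversely, if $\delta\in\Phi_0$ and
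$(\delta,\mu)=1$, then $\beta+\mu-\delta$ is a root. So $\nu=\mu-\delta$ lies
in $M_\beta$, and it is orthogonal to $\mu$. This proves the claim.

For every $\delta\in\Phi_0$ the number $(\delta,\mu)=(\delta,\beta+\mu)$ is $0$
or $\pm1$. Replacing $\delta$ by $-\delta$ when it is $-1$, we get
$$2(\rho_0,\mu)=\sum_{\delta\in\Phi_0,\ \delta>0}(\delta,\mu)
=\sum_{\nu\in M_\beta,\ \nu\ne\pm\mu}\sgn(\mu-\nu),$$
where signs refer to the lexicographic order. For $\mu=\mu_j$, the two terms
$\nu=\pm\mu_i$ add up to $2$ if $i<j$ and to $0$ if $i>j$.
\end{proof}

\section{The exceptional series}

The four weights considered in \cite{lm} are the following vectors of $U$:
\begin{align*}
\omega(\fg)&=(1,1,0,0), & \omega(X_2)&=(2,1,1,0),\\
\omega(X_3)&=(3,1,1,1), & \omega(Y_2^*)&=(2,0,0,0).
\end{align*}
They lie in the root lattice of $\Delta$, and their scalar products with the
elements of $\Delta_+\cup\Sigma$ are non-negative integers. By
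Lemma~\ref{roots} they are dominant integral weights of $\fg$. To compare
notations, take for $\Delta$ the roots of the subalgebra
$\mathfrak t(\mathbb O)$ of \cite{lm}. Our $\rho_\Delta$ and $\gamma$ are then
the vectors $\rho_{\mathfrak t(\mathbb O)}$ and
$\gamma_{\mathfrak t(\mathbb O)}$ of that paper, and the scalar products just
mentioned are those tabulated in its Section~3.

For an integer $x\geq0$ we write $(t)_x=t(t+1)\cdots(t+x-1)$ and
$\binom{t+x}{x}=(t+1)_x/x!$.

\begin{theo}[{\cite[\S3]{lm}}]\label{main}
Let $\omega=p\,\omega(\fg)+q\,\omega(X_2)+r\,\omega(X_3)+s\,\omega(Y_2^*)$,
where $p,q,r,s$ are non-negative integers, and set
$c_\alpha=(\rho_\Delta+a\gamma,\alpha)$ and $x_\alpha=(\omega,\alpha)$. The
irreducible $\fg$-module $V_\omega$ of highest weight $\omega$ satisfies
\begin{equation}\label{formula}
\dim V_\omega=\prod_{\alpha\in\Delta_+\cup\Sigma}
\frac{c_\alpha+x_\alpha}{c_\alpha}\;
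\prod_{\beta\in\Sigma}
\frac{\dbinom{c_\beta+x_\beta+\frac a2-1}{x_\beta}}
{\dbinom{c_\beta+x_\beta-\frac a2}{x_\beta}} .
\end{equation}
For fixed $p,q,r,s$, the right-hand side is a rational function of $a$ that can
be written as a quotient of two products of $6p+12q+16r+10s+24$ linear factors.
\end{theo}

As in \cite{lm}, a linear factor may be a nonzero constant. When $a=0$, the two
factors attached to each $\beta\in\Sigma$ are reciprocal functions of
$c_\beta$. They are to be cancelled before evaluating, since three of the
$c_\beta$ vanish.

\begin{proof}
We split Weyl's product
$\prod_{\alpha\in\Phi_+}(\rho+\omega,\alpha)/(\rho,\alpha)$ according to
Lemma~\ref{roots}, and use the expression for $\rho$ in Lemma~\ref{size}. The
roots of $\Phi_0$ are orthogonal to $\omega$ and contribute $1$. A root
$\alpha\in\Delta_+$ contributes $(c_\alpha+x_\alpha)/c_\alpha$. It remains to
show, for $\beta\in\Sigma$, $c=c_\beta$ and $x=x_\beta$, that
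\begin{equation}\label{fiber}
\prod_{\mu\in M_\beta}\frac{c+(\rho_0,\mu)+x}{c+(\rho_0,\mu)}
=\frac{c+x}{c}\cdot\frac{(c+\frac a2)_x}{(c-\frac a2+1)_x},
\end{equation}
because the last fraction is the quotient of binomial coefficients in
\eqref{formula}. For $a=0$ both sides are $1$, and for $a=1$ both are
$(c+x)/c$. For $a=2n\ge2$, Lemma~\ref{heights} says that $(\rho_0,\mu)$ takes
each integer value from $1-n$ to $n-1$ once, and the value $0$ a second time.
The second zero gives $(c+x)/c$, and the other values give
$$\prod_{j=1-n}^{n-1}\frac{c+j+x}{c+j}
=\prod_{j=1-n}^{n-1}\frac{(c+j+1)_x}{(c+j)_x}
=\frac{(c+n)_x}{(c-n+1)_x}.$$
This proves \eqref{formula}.

Written by means of \eqref{fiber}, the numerator and the denominator each have
$$24+\sum_{\beta\in\Sigma}x_\beta=24+(\omega,2\gamma)=24+6p+12q+18r+10s$$
linear factors. The numerator contains $(2a+3)_{p+2q+2r+s}$, coming from
$\beta=\frac12(1,1,1,-1)$. The denominator contains
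$(2a+3)\,(2a+4)_{p+2q+3r+2s}$, coming from $\alpha=\e_1-\e_4$ and $\beta=\e_1$.
Cancelling $(2a+3)_{2r}$ leaves the stated number of factors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cartan}]
Suppose first that $a\geq 0$. Take $\omega=k(\e_1+\e_2)$ and write
$[t]=\binom{t+k}{k}$. The highest root contributes $(3a+5+2k)/(3a+5)$. The
other nonzero $x_\alpha$ are equal to $k$. They come from the eight roots
$\e_i\pm\e_j$ with $i\le2<j$, for which
$$c=3a+4,\ \ 3a+3,\ \ 2a+3,\ \ 2a+2,\ \ a+3,\ \ a+2,\ \ 2,\ \ 1,$$
and from the six vectors $\e_1$, $\frac12(1,1,\pm1,\pm1)$, $\e_2$ of $\Sigma$,
for which
$$c=\tfrac{5a}2+3,\ \ 2a+3,\ \ \tfrac{3a}2+3,\ \ \tfrac{3a}2+2,\ \ a+2,\ \
\tfrac a2+2.$$
Each of the former contributes $[c]/[c-1]$, and each of the latter
$[c][c+\frac a2-1]/\bigl([c-1][c-\frac a2]\bigr)$. The two products are
$$\frac{[3a+4][2a+3][a+3][2]}{[3a+2][2a+1][a+1]}
\qquad\text{and}\qquad
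\frac{[\frac{5a}2+3][3a+2][2a+1]}{[\frac a2+1][a+3][2]},$$
and multiplying them gives the result. For $a=-\frac43,-1,-\frac23$, the
expression in the proposition reduces to
$$2k+1,\qquad (k+1)^3,\qquad \tfrac1{120}(k+1)(k+2)(2k+3)(3k+4)(3k+5),$$
which is Weyl's formula for $\fsl_2$, $\fsl_3$ and $\fg_2$.
\end{proof}

The names of the four weights come from \cite{cdm}, and are justified in
\cite{lm} by the following statement. We have not used it, but it too can be
read from Section~2.

\begin{prop}
The largest weights of $\fg$, $\Lambda^2\fg$, $\Lambda^3\fg$ and
$S^2\fg/\fg^{(2)}$ are $\omega(\fg)$, $\omega(X_2)$, $\omega(X_3)$ and
$\omega(Y_2^*)$.
\end{prop}

\begin{proof}
By Lemma~\ref{roots}, the three largest roots are
$\e_1+\e_2>\e_1+\e_3>\e_1+\e_4$. This settles the first three cases.

For the last one, grade $\fg$ by the first coordinate of the roots. The top
piece $\fg(1)$ has weights $\e_1+\nu$, where $\nu$ runs through
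$N=\{\pm\e_2,\pm\e_3,\pm\e_4\}\cup M_{\e_1}$. By the proof of
Lemma~\ref{heights}, $N$ consists of an orthonormal set and its negative,
together with $0$ in the case of $\ff_4$. The roots of $\fg(0)$ acting
nontrivially on $\fg(1)$ are thus the differences $\nu-\nu'$ with
$\nu,\nu'\in N$ and $\nu'\neq\pm\nu$. So $\fg(0)$ acts through scalars and the
vector representation of $\fso_{a+6}$. The top piece $S^2\fg(1)$ of $S^2\fg$ is
therefore the sum of the Cartan square of $\fg(1)$, which is the top piece of
$\fg^{(2)}$, and a line of weight $2\e_1$.
\end{proof}

\begin{exam}
For $\omega=\omega(Y_2^*)$, the right-hand side of \eqref{formula} simplifies
to
$$\frac{90\,(a+2)^2(3a+4)(3a+7)}{(a+4)^2(a+6)}.$$
For $a=1,2,4,8$ this gives $324$, $650$, $1539$, $3875$. At $a=0$ it gives
$105$, three times the dimension of the $\fso_8$-module $V_\omega$.
\end{exam}

\begin{rema}
As the example shows, for $\fso_8$ one must distinguish the cancellation made
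in Theorem~\ref{main} from the limit of the rational function as $a\to0$. The
right-hand side of \eqref{fiber} tends to $1$ unless $(\rho_\Delta,\beta)=0$
and $x>0$. In that case $c=va$ with $v=(\gamma,\beta)$, and the limit is
$1+\frac1{2v}$. The vectors of $\Sigma$ orthogonal to $\rho_\Delta$ are $\e_4$,
$\frac12(1,-1,-1,-1)$ and $\frac12(1,-1,-1,1)$, with $(v,x)=(\frac12,r)$,
$(\frac12,s)$ and $(1,r+s)$. So the limit is $\dim V_\omega$ multiplied by $1$,
$3$ or $6$, according as none, one or both of $r,s$ are nonzero. The labels of
$\omega$ on the outer nodes of $D_4$ are $q$, $q+2r$, $q+2r+2s$. The limit is
therefore the dimension of the sum of the distinct images of $V_\omega$ under
diagram automorphisms.
\end{rema}

\section{The subexceptional and Severi series}

Let $a\ge1$, let $U'$ be a subspace of $U$, and consider the root system
$\Phi'=\Phi\cap(U'\oplus U^\perp)$. By Lemma~\ref{roots} it is the union of
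$\Delta\cap U'$, of $\Phi_0$, and of the sets $\beta+M_\beta$ with
$\beta\in S\cap U'$. Neither $\rho_0$ nor the $M_\beta$ have changed. The proof
of \eqref{formula} thus applies to $\Phi'$, once $\Delta_+$ and $\Sigma$ are
replaced by their intersections with $U'$, and $\rho_\Delta$ and $\gamma$ by
the corresponding half-sums. It is valid for every $\omega\in U'$ whose scalar
products with $(\Delta_+\cup\Sigma)\cap U'$ are non-negative integers. Two
choices of $U'$ recover the other rows of the magic square treated in
\cite{lm}.

\begin{itemize}
\item Let $U'$ be the orthogonal of $\e_1+\e_2$ in $U$. Then $\Phi'$ is of type
$C_3$, $A_5$, $D_6$, $E_7$. The set $\Delta_+\cap U'$ consists of three
orthogonal roots $\alpha^1>\alpha^2>\alpha^3$, and $\Sigma\cap U'$ of the six
vectors $\frac12(\alpha^i\pm\alpha^j)$ with $i<j$. We obtain the product
formula of \cite[\S4]{lm} for the subexceptional series.

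\item Let $U'$ be the orthogonal of $\e_1+\e_2$ and $\e_1+\e_3$ in $U$. Then
$\Phi'$ is of type $A_2$, $A_2\times A_2$, $A_5$, $E_6$. The set
$\Delta\cap U'$ is empty, and $\Sigma\cap U'$ consists of the three vectors of
the last remark. They have $(c,x)=(\frac a2,p)$, $(\frac a2,p^*)$ and
$(a,p+p^*)$, where $p,p^*$ are arbitrary non-negative integers. We obtain the
formula of \cite[\S5]{lm} for the Severi series.
\end{itemize}

\end{document}
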